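\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Long directed paths from a prescribed vertex\\ in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Sudakov and Tomon proved that every vertex of a connected Eulerian digraph with average degree $d$ starts a directed path of length $\Omega(d^{1/2+1/40})$. Bai and Wu recently improved this to $cd$ for a small unspecified constant $c>0$. We prove the bound $0.567(d-1)$, which is within a factor of $1.77$ of the optimum. For digraphs with $o(d^{5/3})$ vertices we obtain the asymptotically optimal bound $(1-o(1))d$, and in this range we also find a cycle of that length.
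\end{abstract}

\section{Introduction}

By a classical theorem of Erd\H os and Gallai \cite{EG}, a graph with $n$ vertices and $e\geq n$ edges has a cycle of length at least $2e/(n-1)$. In a connected graph one can walk from any given vertex to this cycle and then around it. Hence every vertex starts a path of length at least $2e/(n-1)-1$. This paper is about the directed counterpart of the last statement.

Our digraphs are finite and have no loops or parallel edges, although $uv$ and $vu$ may both be edges. Paths and cycles are directed, and their length is their number of edges. Density alone forces no long path in a digraph, as one sees by directing all edges of a complete bipartite graph towards the same side. We therefore consider \emph{Eulerian} digraphs, in which every vertex $v$ has equal in- and outdegree. This common value is the degree $d(v)$, and the average degree of an Eulerian digraph with $n$ vertices and $m$ edges is $m/n$. We call a digraph connected if its underlying graph is. A connected Eulerian digraph is strongly connected.

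Bollob\'as and Scott \cite{BS} conjectured that an Eulerian digraph with average degree $d$ has a cycle of length $\Omega(d)$. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} found a cycle of length $\sqrt d$, and they suggested that in the connected case every vertex should start a path of length $\Omega(d)$. Janzer, Sudakov and Tomon \cite{JST} were the first to get past the square root, with a path of length $\Omega(d^{1/2+1/40})$ from every vertex.

When the first vertex may be chosen freely, Knierim, Larcher and Martinsson \cite{KLM} obtained a path of length $d/(\log d+1)$. The exact answer in that case is now known. It is part of a theorem on oriented trees of Mubayi and Verstraete \cite{MV}, who credit the proof to GPT-6 Astra; see also Riordan and Scott \cite{RS}.

\begin{theorem}[\cite{MV}]\label{thm:MV}
Every Eulerian digraph with average degree $d$ contains a path of length at least $d$.
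\end{theorem}

As is pointed out in \cite{MV}, the proof gives no control over the first vertex. Very recently, Bai and Wu \cite{BW} proved the conjecture of Bollob\'as and Scott, in a weighted form, and deduced that every vertex starts a path of length at least $cd$. Their constant $c$ is not computed, and their argument requires $c\leq 1/120$. The natural sharp statement is the following.

\begin{conjecture}\label{con:sharp}
Every vertex of a connected Eulerian digraph with $n\geq 2$ vertices and $m$ edges starts a path of length at least $\frac{m}{n-1}-1$.
\end{conjecture}

This would be best possible. If several complete digraphs on $\ell+1$ vertices share a single vertex $r$, then $m=(\ell+1)(n-1)$ and the longest path from $r$ has length $\ell$. We do not prove Conjecture~\ref{con:sharp}, but our main result gives more than half of the conjectured length in every digraph.

\begin{theorem}\label{thm:main}
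Let $\alpha=0.5671\ldots$ be the solution of $\alpha e^{\alpha}=1$. Let $G$ be a connected Eulerian digraph with $n\geq 2$ vertices and $m$ edges, and let $r\in V(G)$. Then $G$ has a path starting at $r$ of length at least
$$\alpha\,\frac{m-d(r)}{n-1}\ \geq\ \alpha\Big(\frac{m}{n-1}-1\Big).$$
In particular, if $G$ has average degree $d$, then this path has length at least $\alpha(d-1)$.
\end{theorem}

The proof is short and uses none of the results quoted above. Our second theorem confirms Conjecture~\ref{con:sharp} asymptotically when $n=o(d^{5/3})$, and it applies to cycles too.

\begin{theorem}\label{thm:dense}
Let $G$ be a connected Eulerian digraph with $n\geq 2$ vertices and average degree $d$, and let $\ell=d-11n^{1/2}d^{1/6}$. Then every vertex of $G$ starts a path of length at least $\ell$, and $G$ has a cycle of length at least $\ell+1$.
\end{theorem}

\section{Overview of the proof}

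We begin with the idea behind Theorem~\ref{thm:MV}, on which we build. Delete the vertices in a uniformly random order, and record for every $v$ and $k$ how long some path of length $k$ starting at $v$ survives. If $uv$ is an edge, then a path of length $k$ from $v$ gives a path of length $k+1$ from $u$, unless it contains $u$. This yields an inequality for every edge. When these inequalities are added up, the main terms cancel because the digraph is Eulerian, and the errors amount to at most $1$ per vertex.

The path found in this way may separate its own first vertex from $r$. Bai and Wu overcome this by cutting paths into pieces, at a considerable cost in the constant. We change the order of deletion instead. At first only $r$ is \emph{exposed}. An exposed vertex is \emph{deleted} after an exponentially distributed waiting time, and its deletion exposes its outneighbours. This is Eden's growth process \cite{Eden}, run on $G$. Every exposed vertex can be reached from $r$ through deleted vertices, so every surviving path that starts at an exposed vertex extends to a path from $r$.

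Let $L$ be the length of a longest path from $r$. We protect a vertex $v$ from deletion, and watch the process until a random deadline which falls, on average, $1+\alpha$ time units after the exposure of $v$. Let $p_k(v)$ be the expected time until either the deadline passes, or $v$ is exposed and no path of length $k$ from $v$ survives. For $v\neq r$, the path of length $0$ survives for ever, while no path of length $L$ outlives the exposure of $v$. Thus $p_0(v)-p_L(v)=1+\alpha$. It remains to show that the sum $\sum_v d(v)p_k(v)$ drops only a little when $k$ increases by one.

To this end we compare $p_k(v)$ with $p_{k+1}(u)$ along each edge $uv$, through an intermediate quantity $q_{k+1}(uv)$ in which both $u$ and $v$ are protected. The new difficulty is that the deletion times are dependent: protecting one vertex may delay many others. We deal with this in two ways. The errors coming from the inneighbours of a vertex are bounded by the probabilities of disjoint events, so they add up to at most $1$. The errors coming from its outneighbours are carried by a single shortest path from $r$, along which they telescope to at most $e^\alpha$. The result is the constant $(1+\alpha)/(1+e^\alpha)$, which is maximal, and equal to $\alpha$, when $\alpha e^\alpha=1$.

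\section{The key lemmas and some preliminaries}

In this section and the next, $G$, $n$, $m$ and $r$ are as in Theorem~\ref{thm:main}, and $V=V(G)$. We write $N^+(v)$ and $N^-(v)$ for the out- and inneighbourhood of $v$, and $x^+$ for $\max\{x,0\}$. Let $\eta$ and $\xi_u$, for $u\in V$, be independent exponential random variables with mean $1$.

Let $S\subset V$ be a set of protected vertices. For $u\in V$, the \emph{exposure time} $s_S(u)$ is the minimum of
$$\sum_{z\in V(P)\setminus\{u\}}\xi_z$$
over all paths $P$ from $r$ to $u$ such that $V(P)\setminus\{u\}$ is disjoint from $S$. Thus $s_S(r)=0$, and $s_S(u)=\infty$ if there is no such path. The \emph{deletion time} of $u$ is
$$t_S(u)=\begin{cases}s_S(u)+\xi_u & \text{if } u\notin S,\\ \infty & \text{if } u\in S.\end{cases}$$
For $v\in S$ and an integer $k\geq 0$, let
$$T^k_S(v)=\max\Big\{s_S(v),\ \max_Q\ \min_{z\in V(Q)}t_S(z)\Big\},$$
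where $Q$ runs over the paths of length $k$ in $G$ starting at $v$. Here and later, a maximum over an empty family is $0$. So $T^k_S(v)$ is the first moment at which $v$ is exposed and every such path has lost a vertex. In subscripts, we abbreviate $\{v\}$ to $v$ and $\{u,v\}$ to $uv$.

For an edge $uv$, let $\mu(uv)=\min\{s_{uv}(u),s_{uv}(v)\}$. Since $G$ is strongly connected, both $\mu(uv)$ and $s_v(v)$ are at most $\sum_z\xi_z$. Hence the following expectations are finite:
\begin{align*}
p_k(v)&=\E\min\big\{T^k_v(v),\ s_v(v)+\alpha+\eta\big\} && \text{for } v\in V,\\
q_k(uv)&=\E\min\big\{T^k_{uv}(u),\ \mu(uv)+\alpha+\eta\big\} && \text{for } uv\in E(G).
\end{align*}
Our two key lemmas compare these quantities.

\begin{lemma}\label{lem:in}
For every $v\neq r$ and $k\geq 0$, we have
$$\sum_{u\in N^-(v)}\big(p_k(v)-q_{k+1}(uv)\big)\leq 1.$$
\end{lemma}

\begin{lemma}\label{lem:out}
For every $v\neq r$ and $k\geq 0$, we have
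$$\sum_{w\in N^+(v)}\big(q_k(vw)-p_k(v)\big)\leq e^\alpha.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the maximum length of a path starting at $r$, and put
$$\Pi_k=\sum_{v\in V}d(v)p_k(v).$$

We first consider the root. If $r\in S$, then $s_S(u)=\infty$ for all $u\neq r$, and $t_S(u)=\infty$ for all $u$. Also, $s_r(r)=0$, and $\mu$ vanishes on the edges incident to $r$. Therefore, for $0\leq k\leq L$, $w\in N^+(r)$ and $u\in N^-(r)$,
\begin{equation}\label{eq:root}
p_k(r)=q_k(rw)=q_k(ur)=1+\alpha.
\end{equation}

Let $0\leq k<L$. Every vertex $v$ has exactly $d(v)$ inneighbours and $d(v)$ outneighbours. So Lemma~\ref{lem:in}, Lemma~\ref{lem:out} (with $k+1$ in place of $k$) and \eqref{eq:root} give
$$\Pi_k\ \leq\ (n-1)+\sum_{uv\in E(G)}q_{k+1}(uv)\ \leq\ (1+e^\alpha)(n-1)+\Pi_{k+1}.$$
Summing over $k$, we get
\begin{equation}\label{eq:drop}
\Pi_0-\Pi_L\leq L(1+e^\alpha)(n-1).
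\end{equation}

Now let $v\neq r$. As $t_v(v)=\infty$, we have $T^0_v(v)=\infty$, so $p_0(v)=\E s_v(v)+1+\alpha$. Let $P$ be a path from $r$ to $v$ attaining $s_v(v)$. It has positive length, and each $z\in V(P)\setminus\{v\}$ satisfies $t_v(z)\leq s_v(v)$. Every path of length $L$ starting at $v$ contains such a vertex $z$, for otherwise it could be appended to $P$, contradicting the choice of $L$. Hence $T^L_v(v)=s_v(v)$ and $p_L(v)=\E s_v(v)$. Together with \eqref{eq:root}, this shows that
$$\Pi_0-\Pi_L=(1+\alpha)\sum_{v\neq r}d(v)=(1+\alpha)(m-d(r)).$$
Comparing with \eqref{eq:drop} and using $1+e^\alpha=(1+\alpha)/\alpha$, we obtain $L\geq \alpha(m-d(r))/(n-1)$. The remaining assertions follow from $d(r)\leq n-1$.
\end{proof}

Before proving the key lemmas, we collect the properties of the process that we need.

\begin{lemma}\label{lem:basic}
Let $S\subset V$, $w\in V\setminus S$ and $u\in V$, and write $S'=S\cup\{w\}$.
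\begin{enumerate}[label=(\alph*)]
\item The times $s_S(u)$ and $t_S(u)$ do not depend on the variables $\xi_z$ with $z\in S$. Moreover, $s_S(w)=s_{S'}(w)$.
\item The times $s_S(u)$ and $t_S(u)$ are nondecreasing in $\xi_w$. As $\xi_w\to\infty$, they tend to $s_{S'}(u)$ and $t_{S'}(u)$, respectively.
\item We have $s_S(u)\geq\min\{s_{S'}(u),t_S(w)\}$ and $t_S(u)\geq\min\{t_{S'}(u),t_S(w)\}$. If $wu$ is an edge, then the first inequality is an equality.
\item Almost surely, the sums $\sum_{z\in A}\xi_z$ for $A\subset V$ are pairwise distinct, and so are the finite deletion times $t_S(z)$ for $z\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from the definitions. For (c), note that a path whose cost includes $\xi_w$ costs at least $t_S(w)$, and that all other paths remain admissible when $w$ is protected. If $wu$ is an edge, then $s_S(u)\leq t_S(w)$, since a cheapest path to $w$ either passes through $u$ or can be extended to $u$. The first assertion of (d) is clear. Given this, if $z\neq z'$ and $t_S(z)=t_S(z')<\infty$, then the cheapest paths to $z$ and $z'$ have the same vertex set. But then $z'$ precedes $z$ on the first of them, so $t_S(z')<t_S(z)$, a contradiction.
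\end{proof}

We shall also use two identities for an exponential variable $\xi$ with mean $1$. First, if $0\leq x<\infty$ and $0\leq y\leq\infty$, then
\begin{equation}\label{eq:exp1}
\E\big(\min\{\xi,y\}-x\big)^+=\Prob(x<\xi<y),
\end{equation}
because both sides equal $\int_x^y e^{-t}\,dt$ if $x<y$, and vanish otherwise. Second, let $g\colon[0,\infty)\to[0,1]$ be nonincreasing, continuous and piecewise smooth, with limit $g(\infty)$ at infinity. Writing $g(\xi)-g(\infty)=\int_\xi^\infty|g'(t)|\,dt$, we see that
\begin{equation}\label{eq:exp2}
\E\big[g(\xi)-g(\infty)\big]=\int_0^\infty(1-e^{-t})|g'(t)|\,dt=\E\big[(e^{\xi}-1)|g'(\xi)|\big].
\end{equation}

\section{The proofs of the key lemmas}

Throughout this section, we fix $v\neq r$ and $k\geq 0$, and write
$$s=s_v(v),\qquad T=T^k_v(v),\qquad X=\min\{T,\ s+\alpha+\eta\}.$$
Thus $p_k(v)=\E X$. Note that $s$ is finite and equals the smallest deletion time $t_v(u)$ of an inneighbour $u$ of $v$.

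\begin{proof}[Proof of Lemma~\ref{lem:in}]
Call $u\in N^-(v)$ \emph{first} if $t_v(u)=s$. By Lemma~\ref{lem:basic}(d), almost surely exactly one inneighbour is first. For $u\in N^-(v)$, define
$$\zeta_u=\begin{cases}s+\alpha & \text{if $u$ is first,}\\ s+\alpha+\eta & \text{otherwise,}\end{cases}
\qquad\quad
Y_u=\max\Big\{s_{uv}(u),\ \max_Q\ \min_{z\in V(Q)}t_{uv}(z)\Big\},$$
where $Q$ runs over the paths of length $k$ that start at $v$ and avoid $u$.

For the next two claims, fix $u\in N^-(v)$, and let $\mathcal F$ be the family of variables $\xi_z$ with $z\notin\{u,v\}$. Put $a=s_{uv}(u)$ and $b=s_{uv}(v)$, so that $\mu(uv)=\min\{a,b\}$. The quantities $a$, $b$, $Y_u$ and $T^{k+1}_{uv}(u)$ are determined by $\mathcal F$. By parts (a) and (c) of Lemma~\ref{lem:basic},
\begin{equation}\label{eq:ab}
t_v(u)=a+\xi_u\qquad\text{and}\qquad s=\min\{a+\xi_u,\ b\}.
\end{equation}

\medskip
\noindent\textbf{Claim 1.} $q_{k+1}(uv)\geq\E\min\{Y_u,\zeta_u\}$.

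\medskip
\noindent\textbf{Proof of Claim 1.} By \eqref{eq:ab}, almost surely $\zeta_u-\alpha$ equals $a+\xi_u$ if $a+\xi_u<b$, and equals $b+\eta$ otherwise. Condition on $\mathcal F$. If $b\leq a$, then $\zeta_u-\alpha=b+\eta$. If $a<b$, then $\zeta_u-\alpha-a$ is exponential with mean $1$, by the lack of memory of the exponential distribution. In both cases $\zeta_u$ has the same conditional distribution as $\mu(uv)+\alpha+\eta$. Hence $q_{k+1}(uv)=\E\min\{T^{k+1}_{uv}(u),\zeta_u\}$.

If $Q$ is one of the paths in the definition of $Y_u$, then the edge $uv$ followed by $Q$ is a path of length $k+1$ starting at $u$. As $t_{uv}(u)=\infty$, it follows that $T^{k+1}_{uv}(u)\geq Y_u$. \hfill$\Box$

\medskip
\noindent\textbf{Claim 2.} $\E(X-Y_u)^+\leq\Prob\big(X=T=t_v(u)\big)$.

\medskip
\noindent\textbf{Proof of Claim 2.} Write $t=t_v(u)$, and let $X'=\min\{T^k_{uv}(v),\ b+\alpha+\eta\}$, which may be infinite. This is what $X$ becomes when $u$ is protected as well. By parts (b) and (c) of Lemma~\ref{lem:basic},
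\begin{equation}\label{eq:sandwich}
\min\{X',t\}\leq X\leq X'.
\end{equation}
We also have
\begin{equation}\label{eq:upper}
X\leq T\leq\max\{Y_u,t\}.
\end{equation}
Indeed, $s\leq t$ by \eqref{eq:ab}. A path $Q$ of length $k$ from $v$ that contains $u$ satisfies $\min_{z\in V(Q)}t_v(z)\leq t$. If it avoids $u$, then $\min_{z\in V(Q)}t_v(z)\leq \min_{z\in V(Q)}t_{uv}(z)\leq Y_u$.

Condition on $\mathcal F$ and $\eta$. This fixes $a$, $Y_u$ and $X'$, while $\xi_u$ remains exponential. If $Y_u=\infty$, then $(X-Y_u)^+=0$. Otherwise $a\leq Y_u<\infty$. By \eqref{eq:sandwich} and \eqref{eq:upper},
$$(X-Y_u)^+\leq\big(\min\{X',t\}-Y_u\big)^+.$$
Since $t=a+\xi_u$ and $Y_u\geq a$, identity \eqref{eq:exp1} shows that the conditional expectation of the right-hand side is the conditional probability that $Y_u<t<X'$. When this event occurs, \eqref{eq:sandwich} gives $X\geq t$ and \eqref{eq:upper} gives $X\leq T\leq t$. So $X=T=t$, as required. \hfill$\Box$

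\medskip
By Claim 1,
$$p_k(v)-q_{k+1}(uv)\leq\E(X-\zeta_u)^++\E(X-Y_u)^+.$$
We have $X\leq\zeta_u$ unless $u$ is first. Therefore, applying \eqref{eq:exp1} to $\eta$, which is independent of $s$ and $T$, we get
$$\sum_{u\in N^-(v)}\E(X-\zeta_u)^+=\E(X-s-\alpha)^+=\E\min\big\{\eta,\ (T-s-\alpha)^+\big\}=\Prob(X<T).$$
Combining this with Claim 2,
$$\sum_{u\in N^-(v)}\big(p_k(v)-q_{k+1}(uv)\big)\leq\Prob(X<T)+\sum_{u\in N^-(v)}\Prob\big(X=T=t_v(u)\big).$$
As $X$ is finite, Lemma~\ref{lem:basic}(d) shows that the events on the right are pairwise disjoint up to null sets. So their probabilities add up to at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:out}]
For $w\in N^+(v)$, write $T_w=T^k_{vw}(v)$ and $\mu_w=\mu(vw)$. Parts (a) and (c) of Lemma~\ref{lem:basic} give $\mu_w\leq s_v(w)$ and $\mu_w\leq s$, and part (b) gives $T\leq T_w$. Hence
\begin{equation}\label{eq:diff}
q_k(vw)-p_k(v)\leq\E\Big[\min\{T_w,\ \mu_w+\alpha+\eta\}-\min\{T,\ \mu_w+\alpha+\eta\}\Big].
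\end{equation}
Whether $T$ is infinite depends only on $G$, $r$, $v$ and $k$, and not on the waiting times. If it is, then the right-hand side of \eqref{eq:diff} vanishes and we are done. So assume that $T$ is finite.

We have $\Prob(\eta>x)\leq e^{-x}$ for every real $x$. Taking the expectation over $\eta$ first, we see that the right-hand side of \eqref{eq:diff} is at most
$$\E\int_T^{T_w}e^{\mu_w+\alpha-x}\,dx=e^\alpha\,\E\big[e^{\mu_w}(e^{-T}-e^{-T_w})\big].$$
The variable $T$ is obtained from finitely many sums of waiting times by taking maxima and minima, so it is a continuous piecewise linear function of the waiting times. By Lemma~\ref{lem:basic}(b), it is nondecreasing in $\xi_w$ and tends to $T_w$ as $\xi_w\to\infty$. On the other hand, $\mu_w$ does not depend on $\xi_w$. Fix all variables except $\xi_w$, and apply \eqref{eq:exp2} to $e^{-T}$ as a function of $\xi_w$. This yields
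\begin{equation}\label{eq:derivative}
q_k(vw)-p_k(v)\leq e^\alpha\,\E\Big[e^{\mu_w}(e^{\xi_w}-1)\,e^{-T}\,\frac{\partial T}{\partial\xi_w}\Big].
\end{equation}

Now consider an outcome in which all subset sums of the waiting times are distinct. By its definition, and since $s$ is itself a deletion time, $T=t_v(z)$ for some vertex $z\neq v$. Let $z_0z_1\dots z_j$ be the cheapest path from $z_0=r$ to $z_j=z$ that avoids $v$. The identity $T=\xi_{z_0}+\dots+\xi_{z_j}$ persists under small changes of the waiting times. Thus $\partial T/\partial\xi_w$ equals $1$ if $w$ lies on this path, and $0$ otherwise. Initial segments of a cheapest path are cheapest, so
$$s_v(z_0)=0,\qquad s_v(z_{i+1})=t_v(z_i)\ \text{ for }0\leq i<j,\qquad t_v(z_j)=T.$$
Using $\mu_w\leq s_v(w)$, we conclude that
$$\sum_{w\in N^+(v)}e^{\mu_w}(e^{\xi_w}-1)\,e^{-T}\,\frac{\partial T}{\partial\xi_w}
\leq e^{-T}\sum_{i=0}^{j}\big(e^{t_v(z_i)}-e^{s_v(z_i)}\big)=1-e^{-T}\leq 1.$$
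This holds almost surely, so summing \eqref{eq:derivative} over $w\in N^+(v)$ completes the proof.
\end{proof}

\section{The optimal constant for digraphs with few vertices}

In this section we prove Theorem~\ref{thm:dense}. We reserve a sparse random set of vertices for making connections, and find an Eulerian subgraph outside this set in which every path can be closed to a cycle. The distances that we use for this purpose, and Lemma~\ref{lem:levels}, are those of Bai and Wu \cite[Lemma~3.1]{BW}, with a different sampling probability.

The first lemma restores the degree condition, by the layering argument of Even and Tarjan \cite{ET}. For a digraph $H$, let $F(H)=\sum_v(d_H^+(v)-d_H^-(v))^+=\frac12\sum_v|d_H^+(v)-d_H^-(v)|$.

\begin{lemma}\label{lem:balance}
Every digraph $H$ on $n$ vertices can be made Eulerian by deleting at most $2n\sqrt{F(H)}$ edges.
\end{lemma}

\begin{proof}
Suppose that $F=F(H)>0$. Let $V_0$ be the set of vertices with $d^+>d^-$, let $W$ be the set of vertices with $d^+<d^-$, and let $V_i$ be the set of vertices at distance $i$ from $V_0$. At least $F$ edges leave any set that contains $V_0$ and is disjoint from $W$. In particular, the distance $j$ from $V_0$ to $W$ is finite, and $|V_i||V_{i+1}|\geq F$ for $0\leq i<j$. Then $|V_i|+|V_{i+1}|\geq 2\sqrt F$, and summing over $i$ gives $j\leq n/\sqrt F$. Deleting the edges of a shortest path from $V_0$ to $W$ decreases $F$ by one. Repeating this, we reach an Eulerian digraph after deleting at most $n\sum_{i=1}^F i^{-1/2}\leq 2n\sqrt F$ edges.
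\end{proof}

Let $G$ be as in Theorem~\ref{thm:dense} and fix $r\in V(G)$. Let $R$ contain each vertex independently with probability $\eps\in(0,1]$. Let $h(u)$ be the minimum number of vertices outside $R\cup\{u\}$ on a path from $r$ to $u$. Define $h'(u)$ in the same way for paths from $u$ to $r$. Call an edge $uv$ \emph{bad} if $h(u)\neq h(v)$ or $h'(u)\neq h'(v)$.

\begin{lemma}\label{lem:levels}
The expected number of bad edges is at most $4n/\eps$.
\end{lemma}

\begin{proof}
Dijkstra's algorithm lists the vertices in nondecreasing order of $h$, and it needs to know whether $u\in R$ only after it has listed $u$. So each newly listed vertex lies in $R$ with probability $\eps$, independently of the past. Fix a vertex $v$. Every inneighbour $u'\in R$ of $v$ satisfies $h(u')\geq h(v)$. Hence the inneighbours $u$ with $h(u)<h(v)$ lie outside $R$ and are listed before any inneighbour in $R$. Their expected number is therefore at most $1/\eps$.

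Thus $h$ increases along at most $n/\eps$ edges in expectation. Each increase is by exactly one, and $\sum_{uv\in E(G)}(h(v)-h(u))=0$ because $G$ is Eulerian. So there are no more decreasing edges than increasing ones, and $h$ changes along at most $2n/\eps$ edges in expectation. Reversing all edges gives the same bound for $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $\ell>0$. Note that $1\leq d\leq n$, and take $\eps=d^{-1/3}$. Let $G'$ be obtained from $G$ by deleting the edges incident to $R$ and the bad edges. By Lemma~\ref{lem:levels}, we have $\E\,e(G')\geq nd-2\eps nd-4n/\eps$.

For every vertex $v$, the variable $|N^+(v)\cap R|-|N^-(v)\cap R|$ has mean $0$ and variance at most $2\eps d(v)$. Deleting one edge changes $F$ by at most one. Hence, by the Cauchy--Schwarz inequality,
$$\E F(G')\leq\frac12\sum_{v}\sqrt{2\eps d(v)}+\frac{4n}{\eps}\leq n\sqrt{\eps d/2}+\frac{4n}{\eps}\leq 5nd^{1/3}.$$
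By Lemma~\ref{lem:balance} and the concavity of the square root, there is an outcome in which $G'$ has a spanning Eulerian subgraph $H$ with average degree at least
$$d-2d^{2/3}-4d^{1/3}-2\sqrt5\,n^{1/2}d^{1/6}\geq d-11n^{1/2}d^{1/6}=\ell.$$

By Theorem~\ref{thm:MV}, $H$ contains a path $Q$ of length at least $\ell$, say from $x$ to $y$. This path avoids $R$, and both $h$ and $h'$ are constant on it. Let $P$ be a path from $r$ to $x$ attaining $h(x)$. If $P$ contained a vertex $u\in V(Q)\setminus\{x\}$, then $u\notin R$ would give $h(x)\geq h(u)+1$, which is impossible. So $P$ followed by $Q$ is a path of length at least $\ell$ starting at the arbitrary vertex $r$.

Similarly, a path $P'$ from $y$ to $r$ attaining $h'(y)$ meets $Q$ only in $y$. The walk formed by $P'$ and $P$ therefore contains a path from $y$ to $x$ that avoids the inner vertices of $Q$. Together with $Q$, it forms a cycle of length at least $\ell+1$.
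\end{proof}

\section{Concluding remarks}

We have shown that the optimal constant in the linear bound for paths from a prescribed vertex lies between $0.567$ and $1$, and that it is asymptotically $1$ for digraphs with $o(d^{5/3})$ vertices. Conjecture~\ref{con:sharp} remains open. One source of loss in our proof is that Lemma~\ref{lem:in} and Lemma~\ref{lem:out} are applied separately, whereas in the proof of Theorem~\ref{thm:MV} the inneighbours and the outneighbours of a vertex share a single unit of error.

Our growth process provides a route from $r$ to the start of a path, but no route back from its end. So Theorem~\ref{thm:main} does not improve the general bound of Bai and Wu for cycles. Theorem~\ref{thm:dense} supports the following exact analogue of the Erd\H os--Gallai theorem, which would imply Conjecture~\ref{con:sharp}.

\begin{conjecture}
Every Eulerian digraph with $n$ vertices and $m\geq 1$ edges contains a cycle of length at least $m/(n-1)$.
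\end{conjecture}

\end{document}
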